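\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Mollifiers and non-vanishing of $L$-functions at low-lying heights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carneiro, Chirre and Milinovich bounded, under GRH, the proportion of $L$-functions in a family that vanish at a given low-lying height. They asked whether mollifiers could give such results unconditionally. We show that they can, in each symmetry type. For Dirichlet $L$-functions of prime modulus our non-vanishing proportion is at least $1/2$ at every height, and tends to $25/36$ as the height tends to zero. For newforms of either sign and for quadratic characters the bound is a quotient of two reproducing kernels, and on explicit intervals it is stronger than the bound known under GRH. Assuming GRH, we also improve the bound for Dirichlet $L$-functions by an absolute constant at every height.
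\end{abstract}

\section{Introduction}

Apart from zeros forced by the root number, the zeros of the $L$-functions in a family are not expected to accumulate at any prescribed point. Most of the evidence concerns $s=\frac12$. Carneiro, Chirre and Milinovich \cite{CCM} studied the points $\frac12+2\pi it/\log c_f$, where $c_f$ is the analytic conductor and $t>0$ is fixed. They assumed the generalized Riemann hypothesis (GRH) and the 1-level density for Fourier support in $(-\Delta,\Delta)$. Their Theorem 2 then says that the average order of vanishing at such a point is asymptotically at most
\begin{equation}\label{ccm}
\big(K^W(t,t)+|K^W(t,-t)|\big)^{-1}.
\end{equation}
Here $K^W$ is the reproducing kernel of the Paley--Wiener space of type $\pi\Delta$, normed by the Katz--Sarnak density $W$ of the family. In \cite[\S1.1]{CCM} they asked whether mollifiers could show increased non-vanishing at these heights without GRH.

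We answer this question, and find that for orthogonal and symplectic families mollifiers often do better than \eqref{ccm}. In a second direction, we show that \eqref{ccm} is never sharp for Dirichlet $L$-functions of prime modulus.

\subsection{Dirichlet $L$-functions}
Write $\sinc x=\sin(\pi x)/\pi x$. For primitive characters modulo a prime, \eqref{ccm} becomes
\begin{equation}\label{ccmD}
\tfrac12\big(1+|\sinc 4t|\big)^{-1};
\end{equation}
this is \cite[Theorem 1]{CCM}. For $\Delta>1$, $t>0$ and $r\ge0$ put
\[
u_\pm=\tfrac12(1\pm\sinc 2t),\qquad v_\pm=\tfrac\Delta2(1\pm\sinc 2\Delta t)-u_\pm,\qquad
\Phi(r)=\Big(1+\frac{v_+}{u_++ru_-}+\frac{v_-}{u_-+ru_+}\Big)^{-1},
\]
and define
\begin{equation}\label{B}
\mathcal B_\Delta(t)=\inf_{r\ge1}\frac{(r-1)\Phi(0)+(r+1)\Phi(r)}{2r}.
\end{equation}

\begin{theorem}\label{T1}
Fix $t>0$ and $\varepsilon>0$, and let $\mathcal P(t)=1-\mathcal B_2(t)$. Unconditionally, for every large prime $q$, the proportion of primitive characters $\chi\pmod q$ with
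\[
L\Big(\frac12+\frac{2\pi it}{\log q},\chi\Big)\ne0
\]
is at least $\mathcal P(t)-\varepsilon$. Moreover $\mathcal P(t)\ge\frac12$ for all $t>0$, $\mathcal P(t)>\frac12$ for $0<t\le\frac16$, and $\mathcal P(t)\to\frac{25}{36}=0.694\ldots$ as $t\to0^+$.
\end{theorem}

For instance, $r=11$ gives $\mathcal P(\frac1{16})>0.647$, and $r=5$ gives $\mathcal P(\frac18)>0.583$. For comparison, at the central point Murty \cite{Mu} obtained $\frac12$ under GRH. The unconditional proportions in the literature there are $\frac13$ \cite{IS1} and, for prime moduli, $\frac38$ \cite{KN} and $\frac5{13}$ \cite{KMN}; see \cite{DP} for general moduli.

Ideally one would prove \eqref{ccmD} itself without GRH. Theorem \ref{T1} falls short of this. It has the same limit $\frac12$ as $t\to\infty$, but it gives $\frac{25}{36}$ instead of $\frac34$ as $t\to0^+$. Also, our unconditional results do not count zeros with multiplicity.

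\subsection{A Hilbert space framework for mollifiers}

\subsubsection{Families}
A family is a sequence of finite sets $\mathcal F(Q)$, with $Q\to\infty$ and $\log c_f/\log Q\to1$ uniformly for $f\in\mathcal F(Q)$. Each set carries a probability measure $\PP$, with expectation $\E$, that is invariant under passing to the dual $\bar f$.

\subsubsection{Hilbert spaces}
Let $\mathcal H_\Delta$ be the space of $F\in L^2(\R)$ with $\widehat F$ supported in $[-\frac\Delta2,\frac\Delta2]$. We attach a subspace $\mathcal H_{G,\Delta}$ to each symmetry type $G$. It is all of $\mathcal H_\Delta$ for $\mathrm U$, the even functions for $\mathrm{SO(even)}$, and the odd functions for $\mathrm{Sp}$ and $\mathrm{SO(odd)}$. Its reproducing kernel $K_\Delta(w,z)$ is $\Delta\sinc\Delta(z-\bar w)$ in the first case, and
\[
\tfrac\Delta2\big(\sinc\Delta(z-\bar w)\pm\sinc\Delta(z+\bar w)\big)
\]
in the even and odd cases. For $\Delta>1$, let $\mathcal T$ consist of the $F\in\mathcal H_{G,\Delta}$ for which $\widehat F$ is smooth and compactly supported in $\frac12<|y|<\frac\Delta2$.

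We say that a family \emph{admits mollifiers of type} $(G,\Delta)$ if there are linear maps $R_f$ from $\mathcal T$ to the entire functions with the following properties.
\begin{itemize}
\item[(M1)] If $x\in\R$ and $L(\frac12+2\pi ix/\log Q,f)=0$, then $R_fF(x)=F(x)$.
\item[(M2)] As $Q\to\infty$, locally uniformly in $z,w\in\mathbb C$,
\[
\E\,R_fF(z)\to0,\qquad \E\,R_fF_1(z)\overline{R_fF_2(w)}\to\langle F_1,F_2\rangle\,K_1(w,z).
\]
\end{itemize}
One may think of $R_fF$ as the remainder of $F$ after division by the $L$-function. The quotient is a mollifier of length $Q^{(\Delta-1)/2}$.

\subsubsection{The proportion of vanishing at a low-lying height}
Fix $t>0$, and let $V_\pm$ be the set of $f\in\mathcal F(Q)$ with $L(\frac12\pm2\pi it/\log c_f,f)=0$.

\begin{theorem}\label{T2}
Suppose that the family admits mollifiers of type $(G,\Delta)$.
\begin{itemize}
\item[(i)] We have $\limsup_{Q\to\infty}\PP(V_+)\le K_1(t,t)/K_\Delta(t,t)$.
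\item[(ii)] If $G=\mathrm U$, then $\limsup_{Q\to\infty}\PP(V_+)\le\mathcal B_\Delta(t)$.
\end{itemize}
\end{theorem}

In part (ii) we use the points $t$ and $-t$ together, an idea taken from \cite{CCM}. Our mollifiers have the two-piece shape of Michel and VanderKam \cite{MV}, and we organize their main terms through ratios as Conrey and Snaith do \cite{CSn}. No ratios conjecture is assumed.

\subsection{Some examples}\label{examples}
Put
\[
\mathcal P^\pm(t)=1-\frac{2\pi t\pm\sin2\pi t}{4\pi t\pm\sin4\pi t}.
\]

\begin{theorem}\label{T3}
Fix $t>0$. Unconditionally, the proportion of $f$ with $L(\frac12+2\pi it/\log c_f,f)\ne0$ is at least
\begin{itemize}
\item[(i)] $\mathcal P^\pm(t)-o(1)$ among the newforms of weight $2$, prime level $N\to\infty$ and root number $\pm1$;
\item[(ii)] $\mathcal P^-(t)-o(1)$ among the characters $\chi_{-8d}$ with $d\le X$ odd, positive and squarefree, as $X\to\infty$.
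\end{itemize}
\end{theorem}

The limits $\mathcal P^+(0^+)=\frac12$ and $\mathcal P^-(0^+)=\frac78$ agree with the central results of Iwaniec and Sarnak \cite{IS2}, Kowalski, Michel and VanderKam \cite{KMV}, and Soundararajan \cite{So}. Under GRH, \cite{CCM} treats newforms and quadratic characters with $\Delta=2$, and we now compare the two bounds.

\subsubsection{Orthogonal examples}
For even newforms, the proportion obtained from \eqref{ccm} never exceeds $0.5814\ldots$ (see \cite[Figure 3]{CCM}). By contrast, $\mathcal P^+(t)>0.6$ on $[\frac35,\frac34]$, and $\mathcal P^+(0.65)=0.6408\ldots$. For odd newforms, the proportion from \eqref{ccm} never exceeds $0.7175\ldots$ (see \cite[Figure 4]{CCM}), whereas $\mathcal P^-(t)>\frac34$ on $(0,\frac13]$. On these intervals Theorem \ref{T3} both removes GRH and raises the proportion.

\subsubsection{Large heights}
Let $t$ be large. Suppose that its fractional part lies in $(\frac12,\frac34)$ for $\mathrm{SO(even)}$, or in $(\frac14,\frac12)$ for $\mathrm{Sp}$. Then Theorem \ref{T3} gains $\frac14|\sinc2t|+O(t^{-2})$ over \eqref{ccm}; see \S\ref{compare}. There are other heights at which \eqref{ccm} remains the stronger bound.

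\subsection{An improvement at every height}
The bound \eqref{ccmD} is optimal for the test function method of \cite{CCM}. With test functions that depend on $\chi$, it can be improved under the same hypothesis.

\begin{theorem}\label{T4}
There is an absolute constant $c>0$ with the following property. Fix $t>0$. If $q$ is a sufficiently large prime and GRH holds for the Dirichlet $L$-functions modulo $q$, then
\[
\frac1{q-2}\sum_{\chi\ne\chi_0}\ \operatorname*{ord}_{s=1/2}L\Big(s+\frac{2\pi it}{\log q},\chi\Big)\le\frac12\big(1+|\sinc4t|\big)^{-1}-c.
\]
\end{theorem}

We do not compute $c$. With an additional average over $q$, an improvement of \eqref{ccmD} already follows from \cite{DPR}, as noted in \cite{CCM}.

\subsection{Notation}
We write $e(x)=e^{2\pi ix}$, $\widehat F(y)=\int F(x)e(-xy)\,dx$, $\LL=\log Q$ and $\ell_n=\log n/\LL$. Root numbers are denoted by $\epsilon_f$, while $\varepsilon$ is an arbitrarily small positive number. We put $\Kl(y)=\sum_{\xi\in\F_q^\times}e((y\xi+\bar\xi)/q)$.

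\section{Extremal problems and the proofs of Theorems \ref{T1} and \ref{T2}}

\subsection{The one-point problem}
Let $t_f=t\LL/\log c_f$, so that $t_f\to t$ uniformly. For $F\in\mathcal T$ put
\[
r_\pm(F)=R_fF(\pm t_f)-F(\pm t_f)+F(\pm t).
\]
By (M1), $r_\pm(F)=F(\pm t)$ on $V_\pm$. By (M2) and Cauchy's integral formula, the supremum of $|(R_fF)'|$ on a fixed disc has bounded mean square. Hence the $r_\pm(F)$ have the same limiting first and second moments as the $R_fF(\pm t)$.

The space $\mathcal T$ is dense in $\mathcal H_{G,\Delta}\ominus\mathcal H_{G,1}$, whose reproducing kernel is $K_\Delta-K_1$. Therefore
\begin{equation}\label{inf}
\inf\{\|F\|^2:F\in\mathcal T,\ F(t)=1\}=\big(K_\Delta(t,t)-K_1(t,t)\big)^{-1}.
\end{equation}
If $F(t)=1$ and $x\in\R$, then $1-x+x\,r_+(F)$ equals $1$ on $V_+$. Taking its mean square gives
\[
\limsup\PP(V_+)\le(1-x)^2+x^2\|F\|^2K_1(t,t).
\]
Minimizing over $F$ and $x$ proves Theorem \ref{T2}(i).

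\subsection{The two-point problem}
Let $G=\mathrm U$. Choose an even $F_1\in\mathcal T$ and an odd $F_2\in\mathcal T$ with $F_1(t)=F_2(t)=1$. By \eqref{inf} for the even and odd subspaces, $\|F_1\|^2$ and $\|F_2\|^2$ can be taken arbitrarily close to $1/v_+$ and $1/v_-$. For $x,y\in\R$ put
\[
X_\pm=1-x-y+x\,r_\pm(F_1)\pm y\,r_\pm(F_2),\qquad U=\tfrac12(X_++X_-),\qquad D=\tfrac12(X_+-X_-).
\]
Then $X_\pm=1$ on $V_\pm$. Since $F_1\perp F_2$ and $K_1(t,t)\pm K_1(t,-t)=2u_\pm$, property (M2) gives
\[
\E\big(|U|^2+r|D|^2\big)\to(1-x-y)^2+x^2\|F_1\|^2(u_++ru_-)+y^2\|F_2\|^2(u_-+ru_+).
\]
The infimum of the right side is $\Phi(r)$. Let $U_r,D_r$ come from a nearly optimal choice for the parameter $r$. We claim that, for $r\ge1$,
\begin{equation}\label{point}
\tfrac12(\mathbf 1_{V_+}+\mathbf 1_{V_-})\le\frac{r-1}{2r}|U_0|^2+\frac{r+1}{2r}\big(|U_r|^2+r|D_r|^2\big).
\end{equation}
On $V_+\cap V_-$ we have $U_0=U_r=1$ and $D_r=0$, so both sides equal $1$. On $V_\pm$ we have
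\[
1=|U_r\pm D_r|^2\le(1+1/r)\big(|U_r|^2+r|D_r|^2\big),
\]
so the right side of \eqref{point} is at least $\frac12$. This proves the claim. Duality gives $\PP(V_+)=\PP(V_-)$, and averaging \eqref{point} proves Theorem \ref{T2}(ii).

\subsection{Proof of Theorem \ref{T1}}
By Proposition \ref{P} below, Theorem \ref{T2}(ii) applies with $\Delta=2$ to the even characters and to the odd characters. It remains to study $\mathcal B_2$. Put $s=\sinc2t$ and $\sigma=s(2\cos2\pi t-1)$, so that $2u_\pm=1\pm s$ and $2v_\pm=1\pm\sigma$.

The quotient in \eqref{B} equals $\Phi(1)=\frac12$ at $r=1$. Its derivative there is $\frac12\big(\Phi(0)-\frac14(1+s\sigma)\big)$. For $t\le\frac16$ we have $\sigma\ge0$ and $s\ge\max(0.8,\cos2\pi t)$. Hence $v_+/u_+\ge\frac12$ and $v_-/u_-\ge1+2s$. It follows that $\Phi(0)<\frac14$, so the derivative is negative and $\mathcal B_2(t)<\frac12$.

As $t\to0^+$ we have $v_+/u_+\to1$ and $v_-/u_-\to7$. Thus $\Phi(0)\to\frac19$, while $\Phi(r)\to\frac12$ for each fixed $r\ge1$. Since $\Phi$ is increasing, the quotient in \eqref{B} is always at least $\frac12(\Phi(0)+\frac12)$. Letting $r\to\infty$ shows that $\mathcal B_2(t)\to\frac12(\frac19+\frac12)=\frac{11}{36}$. \qed

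\subsection{Comparison at large heights}\label{compare}
Let $T$ be convolution with $\frac12\mathbf 1_{[-1,1]}$ on $L^2[-1,1]$, and let $e_t(y)=e(-ty)$. By \cite[\S4.5]{CCM},
\[
K^W(t,t')=\langle(1\pm T)^{-1}e_t,e_{t'}\rangle,
\]
with the upper sign for $\mathrm{SO(even)}$ and the lower sign for $\mathrm{Sp}$. Direct integration gives $\|Te_t\|\ll t^{-1}$, $\langle Te_t,e_t\rangle=\sinc2t+O(t^{-2})$ and $\langle Te_t,e_{-t}\rangle\ll t^{-2}$. So, up to $O(t^{-2})$, the bound \eqref{ccm} equals $\frac12(1\pm\frac12\sinc2t-|\sinc4t|)$, while $1-\mathcal P^\pm(t)$ equals $\frac12(1\pm\sinc2t\mp\sinc4t)$. Subtracting gives the gain stated in \S\ref{examples}.

\section{Mollifiers and reproducing kernels}

\subsection{The families}
\begin{proposition}\label{P}
The following families admit mollifiers of type $(G,2)$.
\begin{itemize}
\item[(a)] The primitive characters of a given parity modulo a prime $Q=q$, with $G=\mathrm U$.
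\item[(b)] The newforms of weight $2$, prime level $Q=N$ and root number $\epsilon$, with $G=\mathrm{SO(even)}$ for $\epsilon=1$ and $G=\mathrm{SO(odd)}$ for $\epsilon=-1$. The measure is proportional to $\omega_fw(f)$, where $\omega_f$ is the Petersson weight and $w$ is a fixed non-zero, non-negative polynomial in finitely many $\lambda_f(p)$.
\item[(c)] The characters $\chi_{-8d}$ with $d$ odd and squarefree, with $Q=X$, $G=\mathrm{Sp}$ and $\epsilon=1$. The measure is proportional to $\Psi(d/X)$, where $\Psi\ge0$ is non-zero, smooth and supported in $[1,2]$.
\end{itemize}
\end{proposition}

Let $Z_f(\alpha)=\gamma_f(\alpha)L(\frac12+\alpha,f)$ be the completed $L$-function, normalized by $\gamma_f(0)=1$. Then $Z_f(\alpha)=\epsilon_fZ_{\bar f}(-\alpha)$ and $\gamma_f(a/\LL)=e^{a/2}+o(1)$ for bounded $a$. Write $1/L(s,f)=\sum\mu_f(m)m^{-s}$.

Each family has a random model, in which $\lambda_f(p)$ is replaced by independent variables $X_p$:
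\begin{itemize}
\item in (a), $X_p$ is uniform on the unit circle;
\item in (b), $X_p$ has the Sato--Tate law, and the product measure is then weighted by $w$ and normalized;
\item in (c), $X_2=0$, and for odd $p$ the variable $X_p$ takes each value $\pm1$ with probability $p/(2p+2)$ and is otherwise $0$.
\end{itemize}
Let $\mathbf E$ be the expectation in the model, and let $\mathbb L(\alpha)$ be the random Euler product at $\frac12+\alpha$. A star means that $f$ is replaced by $\bar f$, or $X_p$ by $\overline{X_p}$. For a polynomial $P$ in the coefficients, put
\[
I(\alpha;P)=\mathbf E[\mathbb L(\alpha)P],\qquad I(\alpha,\beta;P)=\mathbf E[\mathbb L(\alpha)\mathbb L^*(\beta)P].
\]
These are defined for positive real parts and are continued meromorphically. The next lemma is proved in Section \ref{twisted}.

\begin{lemma}\label{L}
Fix $\theta<\frac12$ and $C\ge1$. Let $\alpha=a/\LL$ and $\beta=b/\LL$ with $|a|=C$ and $|b|=2C$. For $j=1,2$ let $P_j=\sum_{m\le Q^\theta}x_j(m)\mu_f(m)m^{-1/2}$ with $x_j(m)\ll1$. The following hold with error $o(1)$. In case \textup{(a)},
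\begin{align}
\E[Z_\chi(\alpha)P_1]&=\gamma(\alpha)x_1(1),\label{u1}\\
\E[Z_\chi(\alpha)Z_\chi(\beta)P_1P_2]&=\gamma(\alpha)\gamma(\beta)x_1(1)x_2(1),\label{u2}\\
\E[Z_\chi(\alpha)Z_{\bar\chi}(\beta)P_1P_2^*]&=\gamma(\alpha)\gamma(\beta)I(\alpha,\beta;P_1P_2^*)+\gamma(-\alpha)\gamma(-\beta)I(-\beta,-\alpha;P_1P_2^*).\label{u3}
\end{align}
In cases \textup{(b)} and \textup{(c)}, with $\epsilon_1=1$ and $\epsilon_{-1}=\epsilon$,
\begin{align}
\E[Z_f(\alpha)P_1]&=\sum_{\nu=\pm1}\epsilon_\nu\,\E[\gamma_f(\nu\alpha)]\,I(\nu\alpha;P_1),\label{s1}\\
\E[Z_f(\alpha)Z_f(\beta)P_1P_2]&=\sum_{\nu,\nu'=\pm1}\epsilon_\nu\epsilon_{\nu'}\,\E[\gamma_f(\nu\alpha)\gamma_f(\nu'\beta)]\,I(\nu\alpha,\nu'\beta;P_1P_2).\label{s2}
\end{align}
\end{lemma}

\subsection{Main terms}
For $g\in C_c^\infty(0,\frac12)$ let $\tilde g(c)=\int g(u)e^{cu}\,du$. This decays rapidly on vertical lines. Define
\[
M_f(a;g)=\sum_m\frac{\mu_f(m)}{m^{1/2+a/\LL}}\int_{\ell_m}^\infty g(u)e^{au}\,du
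=\sum_m\frac{\mu_f(m)}{\sqrt m}\,\frac1{2\pi i}\int_{(3C)}\frac{\tilde g(c)}{c-a}\,m^{-c/\LL}\,dc.
\]
This has the form allowed in Lemma \ref{L}, with $x(1)=\tilde g(a)$. Comparing Euler factors gives
\[
\mathbf E\,\frac{\mathbb L(\alpha)\mathbb L^*(\beta)}{\mathbb L(\alpha')\mathbb L^*(\beta')}
=A\cdot\frac{\zeta(1+\alpha+\beta)\zeta(1+\alpha'+\beta')}{\zeta(1+\alpha+\beta')\zeta(1+\beta+\alpha')}\,Y(\alpha,\alpha')\,Y(\beta,\beta').
\]
In cases (a), (b), (c) respectively, $Y(\alpha,\alpha')$ is
\[
1,\qquad \frac{\zeta(1+2\alpha')}{\zeta(1+\alpha+\alpha')},\qquad \frac{\zeta(1+2\alpha)}{\zeta(1+\alpha+\alpha')}.
\]
The product $A$ converges absolutely and is bounded when all four real parts exceed $-\frac18$. It equals $1$ at the origin, since there all the local quotients on both sides equal $1$. In the same way, $\mathbf E[\mathbb L(\alpha)/\mathbb L(\alpha')]$ is $Y(\alpha,\alpha')$ times such a product.

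Take $\alpha'=c/\LL$ and $\beta'=c'/\LL$ with $\operatorname{Re}c=\operatorname{Re}c'=3C$. For $\operatorname{Re}z\ge1$ we have $\zeta(1+z/\LL)\ll\LL$ and $1/\zeta(1+z/\LL)\ll|z|/\LL$. So dominated convergence applies. Write $\int$ for $\frac1{2\pi i}\int_{(3C)}$, and let $|a|,|b|,|a'|,|b'|\le2C$, with $a$, $b$ and $a+b$ bounded away from $0$. Then, uniformly,
\begin{align}
I\big(\tfrac a\LL;M(a';g)\big)&\to\int\frac{\tilde g(c)y(a,c)}{c-a'}\,dc,\label{m1}\\
I\big(\tfrac a\LL,\tfrac b\LL;M(a';g)M^*(b';h)\big)&\to\iint\frac{\tilde g(c)y(a,c)}{c-a'}\,\frac{\tilde h(c')y(b,c')}{c'-b'}\,\frac{(a+c')(b+c)}{(a+b)(c+c')}\,dc\,dc',\label{m2}
\end{align}
where $y(a,c)$ is $1$, $(a+c)/2c$ or $(a+c)/2a$ respectively. We shall use the identities
\[
\frac{(a+c')(b+c)}{(a+b)(c+c')}=1+\frac{(c-a)(c'-b)}{(a+b)(c+c')},\qquad
\int\frac{\tilde g(c)}{c-a}\,dc=\tilde g(a),\qquad
\iint\frac{\tilde g(c)\tilde h(c')}{c+c'}\,dc\,dc'=[g,h],
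\]
where $[g,h]=\int_0^\infty g(u)h(u)\,du$. Together they give
\begin{equation}\label{key}
\iint\frac{\tilde g(c)\tilde h(c')}{(c-a)(c'-b)}\,\frac{(a+c')(b+c)}{(a+b)(c+c')}\,dc\,dc'=\tilde g(a)\tilde h(b)+\frac{[g,h]}{a+b}.
\end{equation}

\subsection{Proof of Proposition \ref{P}}
For $F\in\mathcal T$ put $g_\pm(u)=\widehat F(\pm(\frac12+u))$ for $u>0$. With $a=2\pi iz$ we have
\[
F(z)=e^{a/2}\tilde g_+(a)+e^{-a/2}\tilde g_-(-a).
\]
We shall define $R_fF=F-B_fF$, where $B_fF(z)$ is a multiple of $Z_f(a/\LL)$. This gives (M1). Property (M2) is then equivalent to
\begin{equation}\label{goal}
\E\,B_fF(z)\to F(z),\qquad \E\,B_fF_1(z)\overline{B_fF_2(w)}\to F_1(z)\overline{F_2(w)}+\langle F_1,F_2\rangle K_1(w,z).
\end{equation}
Both sides are entire in $a$ and $b=-2\pi i\bar w$. By the maximum principle it suffices to treat $|a|=C$ and $|b|=2C$.

\subsubsection*{Case \textup{(a)}}
Let $b_\chi(a;g)=Z_\chi(a/\LL)M_\chi(a;g)$, and define
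\[
B_\chi F(z)=b_\chi(a;g_+)+b_{\bar\chi}(-a;g_-).
\]
By the functional equation this is a multiple of $Z_\chi(a/\LL)$. Formulas \eqref{u1} and \eqref{u2} give
\[
\E\,b_\chi(a;g)\to e^{a/2}\tilde g(a),\qquad \E\,b_\chi(a;g)b_\chi(b;h)\to e^{(a+b)/2}\tilde g(a)\tilde h(b).
\]
By \eqref{m2}, the second $I$ in \eqref{u3} tends to $-[g,h]/(a+b)$. With \eqref{key} we obtain
\[
\E\,b_\chi(a;g)b_{\bar\chi}(b;h)\to e^{(a+b)/2}\tilde g(a)\tilde h(b)+[g,h]\,\frac{e^{(a+b)/2}-e^{-(a+b)/2}}{a+b}.
\]
The last fraction is $\sinc(z-\bar w)$. Since $\overline{b_\chi(a;g)}=b_{\bar\chi}(\bar a;\bar g)$, expanding the product gives \eqref{goal}.

\subsubsection*{Cases \textup{(b)} and \textup{(c)}}
Let $\kappa=1$ in (b) and $\kappa=-1$ in (c). Then $F$ has parity $\kappa\epsilon$. Define
\[
B_fF(z)=Z_f(a/\LL)\big(M_f(a;g_+)+\kappa M_f(-a;g_+)\big).
\]
In both cases
\[
\Big(\frac1{c-a}+\frac\kappa{c+a}\Big)y(a,c)=\frac1{c-a},\qquad \Big(\frac1{c-a}+\frac\kappa{c+a}\Big)y(-a,c)=\frac\kappa{c+a}.
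\]
So \eqref{s1} and \eqref{m1} give the first limit in \eqref{goal}. For the second, let $g$ be the function $g_+$ attached to $F_1$, and let $h$ be the conjugate of the one attached to $F_2$. Put $e_1=1$ and $e_{-1}=\kappa\epsilon$. By \eqref{s2}, \eqref{m2} and \eqref{key}, the limit is
\begin{multline*}
\sum_{\nu,\nu'=\pm1}e_\nu e_{\nu'}\,e^{(\nu a+\nu'b)/2}\Big(\tilde g(\nu a)\tilde h(\nu'b)+\frac{[g,h]}{\nu a+\nu'b}\Big)\\
=F_1(z)\overline{F_2(w)}+[g,h]\big(\sinc(z-\bar w)+\kappa\epsilon\sinc(z+\bar w)\big).
\end{multline*}
As $\langle F_1,F_2\rangle=2[g,h]$, this proves \eqref{goal}. \qed

\section{Twisted moments and the proof of Theorem \ref{T3}}\label{twisted}

\subsection{Approximate functional equations}
Let $\Xi$ be entire and bounded in vertical strips, and let $T>0$. Shifting contours gives
\begin{align}
\Xi(0)&=\frac1{2\pi i}\int_{(1)}\big(\Xi(s)T^s+\Xi(-s)T^{-s}\big)e^{s^2}\frac{ds}s,\label{afe1}\\
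\Xi(\tau)&=\frac1{2\pi i}\int_{(1)}\Xi(s)\,\frac{2s\,e^{s^2-\tau^2}}{s^2-\tau^2}\,ds\qquad(\Xi\text{ even},\ |\tau|<1).\label{afe2}
\end{align}
When $\Xi$ is a product of completed $L$-functions, these are smoothly truncated Dirichlet series with coefficients $\ll Q^\varepsilon n^{-1/2}$.

For a first moment in (a) or (b), we use \eqref{afe1} with $\Xi(s)=Z_f(\alpha+s)$ and $T=Q^{1/2+\varepsilon}$. The dual sum is negligible, and the other has length $Q^{1+2\varepsilon}$. Its diagonal terms, meaning those that survive in the random model, give $\gamma(\alpha)I(\alpha;P_1)$ with a power saving.

For $Z_f(\alpha)Z_{\bar f}(\beta)$, we use \eqref{afe2} with $\tau=\frac12(\alpha+\beta)$, $\delta=\frac12(\alpha-\beta)$ and $\Xi(s)=Z_f(s+\delta)Z_{\bar f}(s-\delta)$. The sum has length $Q^{1+\varepsilon}$. Let $P=P_1P_2^*$. In (a) and (b) the diagonal is, up to a negligible error from the Euler factor at $Q$, the integral \eqref{afe2} with $\Xi(s)$ replaced by
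\[
\gamma(s+\delta)\gamma(s-\delta)I(s+\delta,s-\delta;P).
\]
Here $I$ is $\zeta(1+2s)$ times a finite sum, and that sum is $\ll Q^{\theta/4+\varepsilon}$ on $\operatorname{Re}s=-\frac18$. The factor $2s$ cancels the pole of $\zeta$. Moving to this line, we find that the diagonal equals
\begin{equation}\label{diag}
\gamma(\alpha)\gamma(\beta)I(\alpha,\beta;P)+\gamma(-\alpha)\gamma(-\beta)I(-\beta,-\alpha;P)+O(Q^{(2\theta-1)/8+\varepsilon}).
\end{equation}

\subsection{Case (a)}
For $q\nmid uv$ we have $\E\,\chi(u)\bar\chi(v)=\mathbf 1_{u\equiv v}\pm\mathbf 1_{u\equiv-v}+O(1/q)$, the sign being the parity. If $v<u$ and $u\equiv\pm v\pmod q$, then $u\ge q/2$. Hence, for $c(u,v)\ll q^\varepsilon(uv)^{-1/2}$ and $Z\le q^2$, the terms with $u\ne v$ contribute $O(Z^{1/2}q^{-1+\varepsilon})$ to
\[
\E\sum_{uv\le Z}c(u,v)\chi(u)\bar\chi(v).
\]
Taking $Z=q^{1+2\theta+\varepsilon}$ proves \eqref{u1} and \eqref{u3}.

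For \eqref{u2}, use \eqref{afe1} with $\Xi(s)=Z_\chi(\alpha+s)Z_\chi(\beta+s)$ and $T=q^{1/2-\theta}$. The first sum, multiplied by $P_1P_2$, has length $q^{3/2+\theta+\varepsilon}<q^2$. So only its first term matters, and this gives the main term. The dual part is
\[
\epsilon_\chi^2\sum_{m\le q^{2\theta}}\ \sum_{n\le q^{1/2+\theta+\varepsilon}}a_mb_n\chi(m)\bar\chi(n),\qquad \|a\|_2\|b\|_2\ll q^\varepsilon.
\]
Opening the Gauss sums shows that $\E[\epsilon_\chi^2\chi(m)\bar\chi(n)]$ is a linear combination of $q^{-1}\Kl(n\bar m)$, $q^{-1}\Kl(-n\bar m)$ and $q^{-2}$. The coefficients are bounded and independent of $m$ and $n$. Proposition \ref{PK} in the appendix and the Cauchy--Schwarz inequality now show that the dual part is $o(1)$.

\subsection{Case (b)}
There are no oldforms. So Petersson's formula reads
\[
\sum_f\omega_f\lambda_f(m)\lambda_f(n)=\mathbf 1_{m=n}-2\pi\sum_{N\mid c}\frac{S(m,n;c)}c\,J_1\Big(\frac{4\pi\sqrt{mn}}c\Big),
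\]
where $f$ runs over the newforms of both signs. By the Hecke relations, $wP_1$ and $wP_1P_2$ have the form $\sum_{m\le M}a_m\lambda_f(m)$ with $M\ll N^{2\theta}$ and $\|a\|_2\ll N^\varepsilon$.

Let $b_n$ be the coefficients of the approximate functional equation, with $n\le N^{1+\varepsilon}$. For $N\mid c$, Cauchy--Schwarz and Parseval give
\[
\sum_{m,n}a_mb_nS(m,n;c)\ll N^\varepsilon c\,\|a\|_2\|b\|_2.
\]
We use this for $c\le N^{20}$, after separating the variables with the power series of $J_1$, and we use Weil's bound for larger $c$. The off-diagonal terms then contribute $O(N^{\theta-1/2+\varepsilon})$. This evaluates the two moments over all $f$, with main terms $\gamma(\alpha)I(\alpha;P_1)$ and \eqref{diag}.

To select a sign, insert $1+\epsilon\epsilon_f$ and use $\epsilon_fZ_f(\alpha)=Z_f(-\alpha)$. Since $\epsilon_f=\sqrt N\lambda_f(N)$ up to a fixed sign, Petersson's formula and Weil's bound give
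\begin{equation}\label{sign}
\sum_f\omega_f\epsilon_fw(f)\ll N^{-1/2+\varepsilon}.
\end{equation}
This fixes the normalization, and \eqref{s1} and \eqref{s2} follow.

\subsection{Case (c)}
We follow Conrey and Soundararajan \cite{CS}. Put $Y=X^{(1-2\theta)/8}$, and detect squarefree $d$ by $\sum_{j^2\mid d}\mu(j)$. We split this sum at $j=Y$. For general odd $d$, the $L$-values are replaced by their approximate functional equations.

For the terms with $j>Y$, write $d=k^2d'$ with $d'$ squarefree, so that $k>Y$. Heath-Brown's large sieve and fourth moment bound \cite[Lemmas 3.4 and 3.5]{CS} control the mean squares over $d'\asymp X/k^2$. The mean square of the $L$-values, or of their product, is $\ll X^\varepsilon$. That of $P_1$ or $P_1P_2$ is $\ll X^\varepsilon(1+k^2X^{2\theta-1})$. By Cauchy--Schwarz, these terms contribute $O(X^\varepsilon(Y^{-1}+X^{\theta-1/2}))$ to each moment.

For $j\le Y$ in the second moment we quote \cite[Proposition 2.3]{CS}. Let $l=l_1l_2^2$ be odd, with $l_1$ squarefree. For shifts of size $O(1/\LL)$, that proposition states that the average twisted by $\chi_{-8d}(l)$ equals the right side of \eqref{s2}, with $\chi_{-8d}(l)$ in place of $P_1P_2$, up to an error
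\[
\mathcal R(l)+O\big(X^\varepsilon(Y^{-1}l_1^{-1/2}+(Xl_1)^{-1/4})\big),\qquad\text{where}\quad\sum_{L\le l<2L}|\mathcal R(l)|\ll(LY)^{1+\varepsilon}X^{-1/2+\varepsilon}.
\]
Summed over $l\le X^{2\theta}$ with weights $\ll X^\varepsilon l^{-1/2}$, these errors are $o(1)$. This proves \eqref{s2}.

For the first moment use \eqref{afe2} with $\Xi=Z_f$ and $\tau=\alpha$. Only $\chi_{-8d}(n)$ with $n\le X^{1/2+\theta+\varepsilon}$ occur, and such $n$ are smaller than $X/Y^2$ by a power of $X$. By Poisson summation in $d$, the non-square $n$ are negligible. The squares give the diagonal, with an error $O(X^\varepsilon/Y)$ from completing the sum over $j$. Moving to $\operatorname{Re}s=-\frac18$ as before gives \eqref{s1}. This completes the proof of Lemma \ref{L}.

\subsection{Proof of Theorem \ref{T3}}
In the even and odd cases we have $K_1(t,t)/K_2(t,t)=1-\mathcal P^\pm(t)$. Part (ii) follows from Theorem \ref{T2}(i) by letting $\Psi$ approach $\mathbf 1_{[1,2]}$ and summing dyadically.

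For part (i) we must remove the Petersson weights. The density of the uniform probability measure on all newforms of level $N$, relative to the weights $\omega_f$, is
\[
\rho_f=(1+o(1))L(1,\mathrm{sym}^2f)/\zeta(2).
\]
In the unweighted Sato--Tate model let $\rho=\sum_n\lambda(n^2)/n$. This is non-negative, with $\mathbf E\rho=1$ and $\mathbf E\rho^2=\zeta(2)$. We use two known facts.
\begin{itemize}
\item Cogdell and Michel \cite{CM} proved that $\sum\omega_fL(1,\mathrm{sym}^2f)^2\to\zeta(2)^3$. Thus $\sum\omega_f\rho_f^2\to\mathbf E\rho^2$.
\item By the trace formula \cite{Se}, the uniform average of $\lambda_f(n)$ tends to $n^{-1/2}\mathbf 1_{n=\square}=\mathbf E[\rho\lambda(n)]$ for each fixed $n$.
\end{itemize}
Together with Petersson's formula, they give
\[
\sum_f\omega_f(\rho_f-w(f))^2\to\mathbf E(\rho-w)^2
\]
for every fixed polynomial $w$. We can choose $w\ge0$ making this arbitrarily small. The indicator functions of $V_+$ and of a sign class are bounded. So the bound for the measures in Proposition \ref{P}(b) passes to the uniform measure. \qed

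\section{Sieve weights and the proof of Theorem \ref{T4}}

Now $Q=q$, and $\E$ is the average over all $\chi\ne\chi_0$. Write the non-trivial zeros of $L(s,\chi)$ as $\frac12+2\pi ix_j/\LL$, with $x_j$ real, and put $\Sigma(\phi)=\sum_j\phi(x_j)$. For $\widehat\phi\in C_c^\infty(\R)$ the explicit formula is
\begin{equation}\label{EF}
\Sigma(\phi)=\widehat\phi(0)-\frac1\LL\sum_n\frac{\Lambda(n)}{\sqrt n}\big(\chi(n)\widehat\phi(\ell_n)+\bar\chi(n)\widehat\phi(-\ell_n)\big)+O_\phi(1/\LL).
\end{equation}

\subsection{The test function}
Choose $\kappa=\pm1$ with $\kappa\sinc4t\ge0$. As in \cite{CCM}, take
\[
F(x)=\frac{\sinc(2x-2t)+\kappa\sinc(2x+2t)}{1+|\sinc4t|}.
\]
Then $|F(\pm t)|=1$. By \cite[Theorem 3.1]{HR}, $\E\,\Sigma(F^2)\to\int F^2=(1+|\sinc4t|)^{-1}$.

Let $\delta=10^{-3}$, and fix $g_0\ne0$ with $\widehat g_0\in C_c^\infty(2\delta,3\delta)$. Put
\[
g(x)=\frac{x^2-t^2}{1+t}\,g_0(x-t),\qquad\phi=Fg.
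\]
The factor $x^2-t^2$ clears the denominators of $F$. So $\widehat\phi$ is smooth and supported in $\pm1+(2\delta,3\delta)$. Let $\phi_-$ be the part of $\phi$ with negative frequencies. Then
\[
|\phi_-(t+y)|=\frac{|(e(t)+\kappa e(-t))y+2te(t)|\,|g_0(y)|}{4\pi(1+t)(1+|\sinc4t|)}.
\]
We have $\kappa=1$ for $t\le\frac18$, and $2t/(1+t)\ge\frac29$ for $t\ge\frac18$. Hence $\|\phi_-\|_2^2\ge c_1>0$ uniformly in $t$. Also $\|g\|_2\ll1$ and $\|\widehat\phi\|_\infty\ll1$ uniformly.

Fix $P\in C_c^\infty(-\delta,\delta)$ real with $P(0)=1$. Define
\[
\nu(n)=\sum_{d\mid n}\mu(d)P(\ell_d),\qquad Y_\chi=\sum_n\frac{\nu(n)\chi(n)}{\sqrt n}\,\overline{\widehat\phi(-\ell_n)}.
\]
The last sum is over $q^{1-3\delta}<n<q^{1-2\delta}$. Let $O_t$ be the average order in Theorem \ref{T4}. Since $g(\pm t)=0$, duality gives, for real $\eta$,
\begin{equation}\label{pert}
2O_t\le\E\,\Sigma\big(|F+\eta Y_\chi g|^2\big)=\E\,\Sigma(F^2)+2\eta\operatorname{Re}\E[Y_\chi\Sigma(\phi)]+\eta^2\,\E\big[|Y_\chi|^2\Sigma(|g|^2)\big].
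\end{equation}

\subsection{The quadratic term}
Let $k$ be $1$ or a prime power. Then
\[
\sum_{\sqrt q<n\le q}\frac{\nu(kn)^2}n=\frac\LL2\sum_{d,e}\mu(d)\mu(e)P(\ell_d)P(\ell_e)\frac{(k,[d,e])}{[d,e]}+o(1)\ll1.
\]
To see the last bound, write $P(v)=\int p(\tau)e^{-(1+i\tau)v}\,d\tau$ with $p$ Schwartz. The resulting Euler product is
\[
\ll\Big|\frac{\zeta(1+\alpha+\beta)}{\zeta(1+\alpha)\zeta(1+\beta)}\Big|\ll\frac{(1+|\tau|)(1+|\tau'|)}{\LL},\qquad \alpha=\frac{1+i\tau}\LL,\quad\beta=\frac{1+i\tau'}\LL.
\]
For $k\le q^\delta$, orthogonality and Cauchy--Schwarz now give $\E[|Y_\chi|^2\chi(k)]\ll k^{-1/2}+q^{-2\delta+\varepsilon}$. The Fourier transform of $|g|^2$ is bounded and supported in $(-\delta,\delta)$. By \eqref{EF}, the last expectation in \eqref{pert} is at most $c_2+o(1)$, with $c_2$ absolute.

\subsection{The linear term}
Apply \eqref{EF}, noting that $\widehat\phi(0)=0$. The terms with $\bar\chi(n)$ have $n<q^{1-2\delta}$. By orthogonality and the prime number theorem, they contribute
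\[
-\frac1\LL\sum_n\frac{\Lambda(n)\nu(n)}n|\widehat\phi(-\ell_n)|^2+o(1)=-\|\phi_-\|_2^2+o(1).
\]

The terms with $\chi(n)$ have $q<n<q^{1+3\delta}$. Write $Y_\chi=\sum_{d\le q^\delta}\mu(d)P(\ell_d)\sum_kW_d(k)\chi(dk)$. Here $W_d$ is smooth and supported in $[q^{1-4\delta},q^{1-2\delta}]$, and $\widehat W_d\ll q^{1/2}/d$. Orthogonality gives the congruence $dkn\equiv1\pmod q$, and we apply Poisson summation in $k$. The zero frequency cancels the principal character up to $o(1)$. Frequencies beyond $q^{5\delta}$ are negligible. What remains is
\[
\ll q^{-1/2+5\delta+\varepsilon}\max_{q\nmid b}\Big|\sum_{q\nmid n}\frac{\Lambda(n)}{\sqrt n}\,\widehat\phi(\ell_n)\,e\Big(\frac{b\bar n}q\Big)\Big|.
\]
Fouvry and Shparlinski \cite{FS} proved that
\[
\sum_{x\le p<2x,\ p\ne q}e(b\bar p/q)\ll\big(x^{15/16}+q^{1/4}x^{2/3}\big)q^\varepsilon\qquad(q^{3/4}\le x\le q^{4/3},\ q\nmid b).
\]
By partial summation the maximum above is $\ll q^{0.45}$, so these terms contribute $o(1)$.

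For $\eta>0$, inequality \eqref{pert} becomes
\[
2O_t\le(1+|\sinc4t|)^{-1}-2\eta c_1+\eta^2c_2+o(1).
\]
Taking $\eta=c_1/c_2$ proves Theorem \ref{T4}. \qed

\section{Appendix: Kloosterman sums}

Here we prove the auxiliary estimate used for \eqref{u2}.

\begin{proposition}\label{PK}
For each $\eta\in(0,1)$ there is $\delta>0$ such that, for $q$ prime, $a\in\F_q^\times$, $M\le q^{1-\eta}$ and arbitrary complex $\beta_n$,
\[
\sum_{m\le M}\Big|\sum_{n\le M}\beta_n\Kl(an\bar m)\Big|^2\ll_\eta q^{2-\delta}\|\beta\|_2^2.
\]
\end{proposition}

The proof plays a trace bound against the multiplicity of a large eigenvalue, as in Sarnak and Xue \cite{SX}. The multiplicity comes from multiplying by primes, in the spirit of the amplifier in \cite{DFI}. Repeated indices are handled by Pisier's partition argument \cite{Pi}.

\subsection{A trace bound}
Let $\psi(x)=e(x/q)$. For $s,\xi\in\F_q$ define $e_{s,\xi}\in\ell^2(\PP^1(\F_q))$ by $e_{s,\xi}(x)=q^{-1/2}\psi(\xi/(x-s))$ for $x\ne s$, and $e_{s,\xi}(s)=0$. For fixed $s$ these vectors are orthonormal. For $k\ne0$ put
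\[
V_{s,k}=\sum_{\xi\ne0}\psi(k/\xi)\,e_{s,\xi}e_{s,\xi}^*.
\]
This is a contraction with adjoint $V_{s,-k}$. Its entry at $(x,x')$ is $q^{-1}\Kl\big(\frac k{x-s}-\frac k{x'-s}\big)$ when $x,x'\ne s$, and is $0$ otherwise.

\begin{lemma}\label{LT}
If $r\ge2$, the $s_i\in\F_q$ are distinct and the $k_i$ are non-zero, then $\tr(V_{s_1,k_1}\cdots V_{s_r,k_r})\ll_r1$.
\end{lemma}

\begin{proof}
Take indices modulo $r$. Let $j:X\to(\PP^1)^r$ be the open set where $x_i\ne s_i$ and $x_{i+1}\ne s_i$ for all $i$. Then $X\cong\mathbb G_m^r$. With $\delta_i=\frac{k_i}{x_i-s_i}-\frac{k_i}{x_{i+1}-s_i}$, we must show that
\begin{equation}\label{sum}
\sum_{x\in X(\F_q)}\prod_i\Kl(\delta_i(x))\ll_rq^r.
\end{equation}

\emph{Step 1: the Kloosterman sheaf.} Let $\mathcal K=R^1\pi_!\mathcal L_\psi(u+v)$ on $\mathbb A^1$, where $\pi(u,v)=uv$. We use the following facts from \cite[Sommes trig., \S7]{D1} and \cite[Theorem 4.1.1]{K1}. The other direct images vanish, and the trace function of $\mathcal K$ is $-\Kl$. The sheaf has weights at most $1$, is lisse on $\mathbb G_m$, and is totally wild at $\infty$. On the henselization at $0$ there is an exact sequence
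\begin{equation}\label{seq}
0\to\Ql\to\mathcal K\to\Ql(-1)\to\Ql(-1)_{\{0\}}\to0.
\end{equation}

Call a sheaf \emph{clean} at a boundary point if the stalk of its derived direct image there is zero. Total wildness means that $\mathcal K$ is clean at $\infty$. Also $H_c^*(\mathbb A^1,\mathcal K)=H_c^{*+1}(\mathbb A^2,\mathcal L_\psi(u+v))=0$, and so $H^*(\mathbb A^1,\mathcal K)=0$.

It follows that $\mathcal K(y-y')$ on $\mathbb A^2\subset(\PP^1)^2$ is clean at $(\infty,\infty)$. Indeed, at every other boundary point $1/(y-y')$ is a local equation of the boundary, so the sheaf is clean there. Both $H_c^*$ and $H^*$ of $\mathbb A^2$ vanish, by the K\"unneth formula. So the one remaining stalk vanishes too.

\emph{Step 2: the boundary of $X$.} Let $\mathcal G=\bigotimes_i\delta_i^*\mathcal K$. We claim that $\mathcal G$ is clean except at the $r$ points $P_i=(s_i,\dots,s_i)$, and that at these points the Frobenius eigenvalues on the stalk of $Rj_*\mathcal G$ lie in $\{q^{r-1},q^r\}$.

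Fix a boundary point $P$. Say that $x_i$, or $x_{i+1}$, is \emph{attached} to the index $i$ if it equals $s_i$ at $P$. Call $i$ \emph{singular} if some coordinate is attached to it. Near $P$, the boundary is the union of the hyperplanes defined by the attached coordinates. Since the $s_i$ are distinct, no coordinate is attached to two indices.

If $i$ is not singular, then $\delta_i$ is regular at $P$. In that case either $\delta_i^*\mathcal K$ is lisse at $P$, or $x_i=x_{i+1}$ at $P$ and we can pull back \eqref{seq}. The stalk at $P$ is therefore built, by cones, shifts and twists, from the stalks for the product of the singular factors restricted to
\[
Z_J=\{x_i=x_{i+1}\text{ for all }i\in J\}.
\]
Here $J$ runs over the sets of non-singular indices with $P\in Z_J$. Each $Z_J$ is a product of projective lines.

Coordinates attached to different indices stay distinct on $Z_J$, since they differ at $P$. Two coordinates attached to the same $i$ are identified only if $J$ contains all the other $r-1$ indices. Then $P=P_i$ and $Z_J=\PP^1$, and the sheaf is $\Ql(1-r)$. Its stalk contributes the eigenvalues $q^{r-1}$ and $q^r$.

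In all other cases we change coordinates. If exactly one coordinate $x$ is attached to $i$, then $1/\delta_i$ is a unit times $x-s_i$, and we use it in place of $x-s_i$. This gives \'etale coordinates on $Z_J$ at $P$, and the boundary is still a union of coordinate hyperplanes. The sheaf becomes an external product of a constant sheaf with at least one sheaf of the form $\mathcal K(1/u)$ or $\mathcal K(1/u-1/v)$. These are clean at the origin by Step 1. So the stalk vanishes, by the K\"unneth formula for direct images \cite[Th.\ finitude]{D1}. This proves the claim.

\emph{Step 3: weights.} Since $X$ is affine, $H^n(X_{\bar\F_q},\mathcal G)=0$ for $n>r$. For such $n$, the group $H_c^n(X_{\bar\F_q},\mathcal G)$ is thus a quotient of the boundary cohomology. By Step 2 its eigenvalues have modulus at most $q^r$. For $n\le r$ they have modulus at most $q^{(r+n)/2}\le q^r$, by Deligne's theorem \cite[3.3.1]{D2}.

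Up to a shift, these groups are those of $\mathcal L_\psi(\sum(u_i+v_i))$ on the affine variety $\{u_iv_i=\delta_i(x)\}$. Their total dimension is $O_r(1)$ by \cite[Theorem 12]{K2}. The trace formula now gives \eqref{sum}.
\end{proof}

\subsection{Proof of Proposition \ref{PK}}
Assume that $q$ is large. Let $H=\lfloor q^{\eta/3}\rfloor$, and fix an even $r\ge7/\eta$. Define $w_k\ge0$ by
\[
\Big|\frac1H\sum_{k=1}^H\psi(km)\Big|^2=\sum_{|k|<H}w_k\psi(km),
\]
so that $w_0=1/H$ and $\sum w_k=1$. Consider the Hermitian contractions
\[
d_s=\sum_{k\ne0}w_kV_{s,-ak},\qquad D=\frac1H\sum_{s=1}^Hd_s.
\]

We first show that $\tr D^r\ll1$. Expand the power. By Lemma \ref{LT}, the tuples of distinct $s_i$ contribute $O(1)$. By M\"obius inversion on set partitions, the rest is a bounded combination of the sums over tuples that are constant on the blocks of a non-trivial partition. Suppose that $j\ge2$ positions lie in blocks of size at least $2$. There are at most $j/2$ such blocks, and each singleton sums to $D$. H\"older's inequality for Schatten norms bounds such a sum by
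\[
H^{-j/2}(q+1)^{j/r}\|D\|_r^{r-j}\le\|D\|_r^{r-j}.
\]
Hence $\|D\|_r^r\ll1+\|D\|_r^{r-2}$, and so $\tr D^r\ll1$.

Now let $\|\beta\|_2=1$, and let $q^2\Sigma$ be the sum in the proposition. For each prime $p\in[H,2H]$ define a unit vector by
\[
F_p(x)=q^{-1/2}\sum_n\beta_n\psi(pnx)\quad(x\in\F_q),\qquad F_p(\infty)=0.
\]
For $m\le M$ and $\xi=-a/(pm)$ we have $\langle F_p,e_{0,\xi}\rangle=q^{-1}\sum_n\beta_n\Kl(an\bar m)$. On this vector $e_{0,\xi}$, the eigenvalue of $d_0$ is $\sum_{k\ne0}w_k\psi(kpm)\ge\frac12-\frac1H$. All eigenvalues of $d_0$ are at least $-1/H$. Therefore $\langle d_0F_p,F_p\rangle\ge\frac12\Sigma-\frac1H$.

The operator $d_s$ is the conjugate of $d_0$ by translation by $s$. For $s\le H$, this translation moves $F_p$ by $O(H^2M/q)=O(1/H)$. Thus
\[
\langle DF_p,F_p\rangle\ge\tfrac12\Sigma-O(1/H).
\]

The Fourier coefficients of $F_p$ are supported on the multiples of $p$ in $[1,q)$, and each such integer has $O_\eta(1)$ prime factors in $[H,2H]$. So $\sum_p|\langle v,F_p\rangle|^2\ll\|v\|^2$ for every $v$. By Jensen's inequality,
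\[
\sum_p\langle DF_p,F_p\rangle^r\le\sum_p\langle D^rF_p,F_p\rangle\ll\tr D^r\ll1.
\]
There are $\gg H/\log H$ primes $p$. Hence $\Sigma\ll H^{-1}+(H/\log H)^{-1/r}$, as required. \qed

\end{document}
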